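\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\OO{\mathcal O}
\def\V{\mathcal V}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\LL{\mathfrak L}
\def\uu{\mathfrak u}
\def\kk{\mathfrak k}
\def\Hi{H^2_{\rm inv}}
\def\Zi{Z^2_{\rm inv}}
\def\End{{\rm End}}
\def\Ad{{\rm Ad}}
\def\id{{\rm id}}
\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill$\Box$\medskip}

\title{\textbf{\textsc{Lazy cohomology of cotriangular Hopf algebras}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the lazy cohomology group $H^2_L(A)$ of every finite-dimensional
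complex cotriangular Hopf algebra, removing the faithfulness hypothesis from a
theorem of Bichon and Carnovale. More generally, let $A$ be a cotriangular Hopf
algebra of any dimension whose coradical is a Hopf subalgebra. We show that
$H^2_L(A)$ is the direct product of a space of invariant bivectors and a group of
twists supported on a reductive normal subgroup. This extends the computation of
Etingof and Gelaki from connected to arbitrary linear algebraic groups. An example
shows that the condition on the coradical cannot be dropped.
\end{abstract}

\section*{Introduction}

The lazy cohomology group $H^2_L(A)$ of a Hopf algebra $A$ classifies the monoidal
structures on the identity functor of its category of comodules. It appeared in
work of Schauenburg \cite{Sc}, and its general theory is due to Bichon and
Carnovale \cite{BC}. A finite-dimensional cotriangular Hopf algebra $A$ over $\C$
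is described, up to a cocycle twist, by a finite group $G$, a $G$-module $W$ and a
central element of square $1$ acting as $-1$ on $W$ (\cite{AEG}, \cite{EG2}).
Theorem 8.2 of \cite{BC} states that $H^2_L(A)\cong S^2(W)^G$ if $W$ is faithful.
Theorem 8.5 there treats a direct product with a group acting trivially.

Later progress has mostly concerned ordinary groups. Davydov \cite{Da1} and Guillot
and Kassel \cite{GK} studied the case $W=0$ by means of abelian normal subgroups
and class-preserving automorphisms. Neshveyev and Tuset \cite{NT} settled the case
of compact connected groups, and Etingof and Gelaki \cite{EG3} that of connected
linear algebraic groups. Carnovale \cite{Ca} computed the lazy cohomology of
modified supergroup algebras, which are the duals of the Hopf algebras above.

\medskip

We prove that for \emph{every} finite-dimensional cotriangular $A$,
$$H^2_L(A)\cong S^2(W)^G\times \Hi(G,K).$$
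Here $K$ is the kernel of the action on $W$, and $\Hi(G,K)$ is a finite group whose
elements we list in group-theoretic terms (Theorem \ref{finite}). This factor need
not embed in the lazy cohomology of $\C[G]^*$ or of $\C[K]^*$.

It is then natural to ask for the same decomposition for all cotriangular Hopf
algebras, that is, by Deligne's theorem, for all affine supergroups. We prove it
whenever the coradical is a Hopf subalgebra, with no finiteness or connectedness
assumption (Theorem \ref{main}). This condition holds for all finite-dimensional
cotriangular Hopf algebras and for all commutative Hopf algebras. In particular we
obtain the lazy cohomology of an arbitrary linear algebraic group. Without the
condition the decomposition is false (Proposition \ref{counter}).

Twists are already projected to the reductive quotient in \cite{BC} and
\cite{EG3}. The two new ingredients are the determination of the exact image of
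this projection, and a conjugation-equivariant polynomial substitute for the
logarithm on a non-reductive supergroup.

\medskip

Section \ref{twists} translates the problem into the language of supergroups. In
Section \ref{decomposition} we state the main theorem and split off the reductive
factor. The logarithm is constructed in Section \ref{logarithm} and used in Section
\ref{unipotent} to finish the proof. Section \ref{reductive} describes the
reductive factor. Section \ref{examples} contains the finite-dimensional case and
the examples.

\subsection*{Notation and conventions}

The base field is $\C$. A supergroup is an affine supergroup scheme $\G$. It is
algebraic if $\OO(\G)$ is finitely generated, and linearly reductive if its modules
are semisimple. The sign rule is always understood, so the flip $\tau$, the symbol
$\wedge^2$ and the words commutative, symmetric and skew have their super meaning.
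For a $\G$-module $X$, we write $X^\G$ for the \emph{even} invariants.

We use the following basic facts (\cite{Ma}, \cite{Zu}). The algebra $\OO(\G)$ is
the union of its finitely generated Hopf subalgebras. Hopf subalgebras correspond
to quotients by normal subgroups, and $\OO(\G)$ is faithfully flat over each of
them. If $\G$ is algebraic, $\OO(\G)$ is the tensor product of $\OO(\G_{\rm ev})$
and an exterior algebra, so its commutative square-zero extensions split.

\section{Lazy cocycles and invariant twists}\label{twists}

Let $\G$ be a supergroup, let $\OO=\OO(\G)$ and let $\m$ be the augmentation ideal.
Let $D_n(\G)$ be the convolution algebra $(\OO^{\otimes n})^*$. An element
$F\in D_n(\G)$ acts on a tensor product of $n$ modules by a natural operator
$F_{X_1,\ldots,X_n}$. The group $\G$ acts on $D_n(\G)$ by diagonal conjugation, and
$F\in D_n(\G)^\G$ if and only if all these operators are morphisms of $\G$-modules.

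Let $\Delta\colon D_1(\G)\to D_2(\G)$ be the transpose of the product. We write
$F_{12}=F\otimes1$, $F_{23}=1\otimes F$, $F_{12,3}=(\Delta\otimes\id)F$,
$F_{1,23}=(\id\otimes\Delta)F$ and $F_{21}=F\circ\tau$. If $J\in D_2(\G)^\G$,
naturality gives
\begin{equation}\label{commute}
[J,\Delta(y)]=0,\qquad [J_{12},F_{12,3}]=0,\qquad [J_{23},F_{1,23}]=0
\end{equation}
for all $y\in D_1(\G)$ and $F\in D_2(\G)$.

A \textbf{twist} is an even invertible $J\in D_2(\G)$ with
$J(1,-)=J(-,1)=\varepsilon$ and $J_{12}J_{12,3}=J_{23}J_{1,23}$. A \textbf{gauge}
is an even invertible $y\in D_1(\G)$ with $y(1)=1$. Gauges act on twists by
$$y\cdot J=(y\otimes y)J\Delta(y)^{-1},$$
and we put $\partial y=y\cdot 1$. We have $\partial y=1$ if and only if
$y\in\G(\C)$. As in \cite[Lemma 1.11]{BC}, $\partial y$ is invariant if and only if
$\Ad(y)$ respects $\Delta$, that is, defines an automorphism of $\G$.

\begin{definition}
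Let $K$ be a normal subgroup of $\G$. We denote by $\Zi(\G,K)$ the group of twists
in $D_2(K)^\G$. We denote by $\Hi(\G,K)$ its quotient by the subgroup of all
$\partial y$, with $y$ a gauge in $D_1(K)^\G$. We put $\Hi(\G)=\Hi(\G,\G)$.
\end{definition}

By (\ref{commute}), $\Zi(\G,K)$ is indeed a group and these $\partial y$ form a
central subgroup.

\medskip

Let $A$ be cotriangular. Its finite-dimensional comodules form a rigid symmetric
tensor category in which $X^{\otimes n}$ has length at most $(\dim X)^n$. By
Deligne's theorem \cite[0.5, 0.6]{De}, such a category is equivalent to
${\rm Rep}(\G,z)$. Here $\G$ is a supergroup, $z\in\G(\C)$ has square $1$ and acts
on $\G$ as the parity, and ${\rm Rep}(\G,z)$ consists of the finite-dimensional
modules on which $z$ is the parity. We call $\G$ the \textbf{supergroup of $A$}. It
is algebraic when $A$ is finitely generated. Conversely every pair $(\G,z)$ comes
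from some $A$, by reconstruction from the forgetful functor to vector spaces.

\begin{lemma}\label{translate}
We have $H^2_L(A)\cong\Hi(\G)$. If the coradical of $A$ is a Hopf subalgebra, then
$\G=G\ltimes U$ with $G$ linearly reductive and $U$ unipotent.
\end{lemma}
\pf The group $H^2_L(A)$ is the group of monoidal structures on the identity functor
modulo natural automorphisms (\cite[Section 3]{BC}, \cite[Section 2.2]{EG3}). Since
$z$ determines the grading, ${\rm Rep}(\G,z)$ is the category of finite-dimensional
comodules over the ungraded coalgebra $\OO$. Hence the natural endomorphisms of its
$n$-fold tensor product functor are the elements of $D_n(\G)^\G$. This gives the
first claim.

The hypothesis on the coradical means that tensor products of simple objects are
semisimple. So the coradical of $\OO$ is a Hopf subalgebra $\OO(G)$. The quotient
$G$ is linearly reductive. The kernel $U$ of $\G\to G$ is unipotent, because
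$\OO(U)$ has coradical $\C$.

The splitting is proved as in the classical case. By Zorn's lemma there is a
minimal closed subgroup $L$ mapping onto $G$. Suppose that $L\cap U\neq1$. The
primitive elements of $\OO(L\cap U)$ then contain a non-zero finite-dimensional
$L$-submodule. It defines a quotient of $L$ which is an extension of $G$ by a
non-zero vector supergroup $M$ with linear action. An $M$-torsor over an affine
superscheme is trivial, so this extension is given by a class in $H^2(G,M)=0$. The
preimage of a complement contradicts the minimality of $L$.\qed

\section{The decomposition theorem}\label{decomposition}

In Sections \ref{decomposition}--\ref{unipotent} we fix $\G=G\ltimes U$ as in Lemma
\ref{translate}, with projection $\pi\colon\G\to G$. We put $B=\OO(G)\subset\OO$.
Let $K$ be the kernel of the action of $G$ on $U$. It is normal in $\G$.

Let $\V(\G)$ be the space of even $\G$-invariant skew bilinear forms $r$ on
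$\m/\m^2$ which vanish when both arguments come from $B$. We view $r$ as an element
of $D_2(\G)^\G$ by setting $r(1,-)=r(-,1)=0$.

\begin{theorem}\label{main}
Let $A$ be a cotriangular Hopf algebra whose coradical is a Hopf subalgebra, and
let $\G=G\ltimes U$ be its supergroup. Then $(r,J)\mapsto e^rJ$ induces a group
isomorphism
$$\V(\G)\times\Hi(G,K)\cong H^2_L(A).$$
If $\G$ is algebraic, $\kk={\rm Lie}(K)$, and $\uu={\rm Lie}(U)$ has centre
$\mathfrak z(\uu)$, then
$$\V(\G)\cong(\kk\otimes\mathfrak z(\uu))^G\oplus(\wedge^2\uu)^\G .$$
\end{theorem}

The proof ends in Section \ref{unipotent}. We also denote by $\pi$ the restriction
map $D_n(\G)\to D_n(G)$. Since $U$ centralizes $K$, we have
$D_n(K)^G\subset D_n(\G)^\G$, and $\pi$ is the identity on this subalgebra.

\begin{lemma}\label{image}
We have $\pi(D_n(\G)^\G)=D_n(K)^G$.
\end{lemma}
\pf Let $P$ be the $G$-module of primitive elements of $\OO(U)$. The $G$-module
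$\OO(U)$ is semisimple, and the layers of its coradical filtration embed in tensor
powers of $P$. So $K$ is the kernel of the action on $P$. Its ideal in $B$ is
therefore generated by the elements $c-\varepsilon(c)$, with $c$ a matrix
coefficient of $P$.

We write the argument for $n=2$, the general case being identical. Let
$F\in D_2(\G)^\G$. Let $X,Y$ be $G$-modules, viewed as $\G$-modules through $\pi$,
and let $Q\subset P$ be a finite-dimensional submodule. Then $E=\C1\oplus Q$ is a
$\G$-submodule of $\OO(U)=\OO(\G/G)$, and it is an extension of the $G$-module $Q$
by $\C$. By naturality, $F_{E\otimes X,Y}$ acts as $F_{X,Y}$ on the submodule
$X\otimes Y$ and as $F_{Q\otimes X,Y}$ on the quotient.

An element $u\in D_1(U)$ with $u(1)=0$ acts on $E\otimes X\otimes Y$ through a map
$$\lambda\otimes\id\otimes\id\colon Q\otimes X\otimes Y\to X\otimes Y,$$
and every $\lambda\in Q^*$ occurs. Since $F_{E\otimes X,Y}$ commutes with $u$, we
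obtain
$$F_{Q\otimes X,Y}=\id_Q\otimes F_{X,Y}.$$
Thus $F(cb,b')=\varepsilon(c)F(b,b')$ for all $b,b'\in B$ and all matrix
coefficients $c$ of $P$. Applying this to $F_{21}$ as well, we see that $\pi(F)$
factors through $\OO(K)\otimes\OO(K)$. It is clearly $G$-invariant.\qed

Let $I_n$ be the kernel of $\pi$ on $D_n(\G)^\G$, and let $Z_+$ be the group of
twists in $1+I_2$.

\begin{corollary}\label{split}
We have $\Hi(\G)=H_+\rtimes\Hi(G,K)$, where $H_+=Z_+/\partial(1+I_1)$.
\end{corollary}
\pf By Lemma \ref{image}, $\pi$ induces a morphism $\Hi(\G)\to\Hi(G,K)$, which is
split by the inclusion. If $\pi(J)=\partial y$ with $y\in D_1(K)^G$, then
$J(\partial y)^{-1}\in Z_+$. So $Z_+$ maps onto the kernel. If $\partial y\in Z_+$
with $y$ invariant, then $\partial y=\partial(y\pi(y)^{-1})$ and
$y\pi(y)^{-1}\in1+I_1$.\qed

\section{An equivariant logarithm}\label{logarithm}

A reductive group has a conjugation-equivariant map to its Lie algebra whose
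differential at $1$ is the identity: one projects a faithful representation onto
the Lie algebra (see \cite{BR}). An equivariant projection need not exist for a
non-reductive group. We correct a truncated logarithm instead.

\begin{proposition}\label{log}
Let $\G=G\ltimes U$ be algebraic. Then $\m^2$ has a complement in $\m$ which is
stable under conjugation by $\G$.
\end{proposition}
\pf Let $R=B^G$ be the algebra of even conjugation invariants, and let
$\n=R\cap\m$. The elements of $R$ are $\G$-invariant in $\OO$. Choose a faithful
finite-dimensional $\G$-module $V$, so that $\LL={\rm Lie}(\G)\subset\End(V)$. Let
$\gamma\in(\End(V)\otimes\OO)^\G$ be the matrix of this representation.

\smallskip\noindent
\textbf{Step 1.} \textsl{The ring $R$ is Noetherian, $\OO$ is a direct sum of
finitely generated $R$-modules, and $R[\gamma]$ is a finitely generated
$R$-module.}

We use Hilbert's argument. Let $b\mapsto b^\natural$ be the projection of a
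$G$-module onto its even invariants. Let $X$ be a finite-dimensional $G$-module and
let $N$ be an $R$-submodule of $(X\otimes B)^G$. Since $(vb)^\natural=vb^\natural$
for $v\in N$, we have $(NB)^G=N$. As $B$ is Noetherian, $(X\otimes B)^G$ is a
Noetherian $R$-module. So $R$ is Noetherian and the isotypic components of $B$ are
finitely generated over $R$. The second claim follows because $\OO$ is free over
$B$.

The group $U$ acts trivially on the graded module ${\rm gr}\,V$ of the socle
filtration. So $\gamma$ induces an element of $(\End({\rm gr}\,V)\otimes B)^G$, and
by the above this element is killed by a monic polynomial $f\in R[t]$. Then
$f(\gamma)$ is nilpotent, so $\gamma$ is integral over $R$.

\smallskip\noindent
\textbf{Step 2.} \textsl{For every $k$, the matrix $\gamma-1$ is nilpotent modulo
$\n^k\OO$.}

Suppose that $h\in G(\C)$ is not unipotent on ${\rm gr}\,V$. Using a coefficient of
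the characteristic polynomial, we find an even $b\in B$ with $b(1)=1$ which
vanishes on the $G(\C)$-conjugacy class of $h$. Let $I\subset B$ be the kernel of
the pull-back along the orbit map $G\to G$, $g\mapsto ghg^{-1}$. It is $G$-stable.
The pull-back of $b$ vanishes at all $\C$-points, so $b^j\in I$ for some $j$. Then
$(b^j)^\natural\in I$ vanishes at $h$ and takes the value $1$ at $1$. Hence $\n$
does not vanish at $h$.

It follows that the entries of $(\gamma-1)^{\dim V}$ vanish at all $\C$-points of
$\OO/\n^k\OO$. They therefore lie in its nilradical, which is a nilpotent ideal.

\smallskip\noindent
\textbf{Step 3.} \textsl{Let $S$ be a commutative superalgebra and let $h\in\G(S)$
be such that $h-1$ is nilpotent in $\End(V)\otimes S$. Then
$\log h\in\LL\otimes S$.}

The matrices $h^{\pm t}=\exp(\pm t\log h)$ are polynomial in $t$. The equations of
$\G$ hold for $h^t$ when $t\in\Z$, hence identically. It remains to differentiate
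at $t=0$.

\smallskip\noindent
\textbf{Step 4.} Put $E=R[\gamma]$ and $M=(\End(V)/\LL)\otimes\OO$. Let
$q\colon E\to M$ be the natural $R$-linear map. By Step 1, $q(E)$ lies in a
finitely generated direct summand of $M$. The Artin--Rees lemma then gives $k$ such
that
$$q(E)\cap\n^kM\subset\n^2q(E).$$
By Step 2 there is $p\geq2$ with $(\gamma-1)^p\equiv0$ modulo $\n^k\OO$. Put
$$e=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}(\gamma-1)^j\in E.$$
Step 3 with $S=\OO/\n^k\OO$ gives $q(e)\in\n^kM$. So $q(e)=q(e')$ for some
$e'\in\n^2E$.

All elements of $E$ are invariant, so $\ell=e-e'$ lies in $(\LL\otimes\m)^\G$.
Modulo $\m^2$ it equals $\gamma-1$, which is the canonical element of
$\LL\otimes\m/\m^2$. Thus $\ell$ defines an equivariant section of $\m\to\m/\m^2$.
\qed

\section{Unipotent twists}\label{unipotent}

We again allow $\G=G\ltimes U$ to be non-algebraic. On a tensor product of $n$
finite-dimensional modules, $I_n$ strictly lowers the product of the socle
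filtrations. Hence $\exp$ and $\log$ are inverse bijections between $I_n$ and
$1+I_n$. By (\ref{commute}), $\log$ maps $Z_+$ onto the space
$$\mathcal Z=\{s\in I_2~|~s(1,-)=s(-,1)=0,\ \ s_{12}+s_{12,3}=s_{23}+s_{1,23}\}.$$
This space is a Lie algebra. Indeed (\ref{commute}) gives
$$[s_{12}+s_{12,3},\,s'_{12}+s'_{12,3}]=[s,s']_{12}+[s,s']_{12,3},$$
and similarly for the right-hand sides.

For $x\in D_1(\G)$ put $dx=x\otimes1+1\otimes x-\Delta(x)$. If $x\in I_1$, then
$dx$ is a symmetric central element of $\mathcal Z$, and $\partial(e^x)=e^{dx}$.

\begin{lemma}\label{additive}
The skew elements of $\mathcal Z$ form $\V(\G)$, the symmetric ones form $dI_1$,
and $\mathcal Z=\V(\G)\oplus dI_1$.
\end{lemma}
\pf The cocycle equation says that $s(ab,c)=s(a,bc)$ for $a,b,c\in\m$. Since $\OO$
is commutative, $\mathcal Z$ is stable under the flip. So it is the sum of its skew
and symmetric parts.

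The form $s(ab,c)$ is symmetric in $a,b$ and in $b,c$, hence totally symmetric. If
$s$ is skew, this form equals its negative, so $s$ vanishes on $\m^2\otimes\m$ and
$s\in\V(\G)$. Clearly $\V(\G)\subset\mathcal Z$.

Let $s$ be symmetric, and suppose first that $\G$ is algebraic. The formulas
$$a\star b=ab+s(a,b)\eta,\qquad a\star\eta=\varepsilon(a)\eta,\qquad
\eta\star\eta=0$$
define a commutative square-zero extension $\OO\oplus\C\eta$ of $\OO$. It has a
section $a\mapsto a-x(a)\eta$, and then $s=dx$. The restriction of $x$ to $\m^2$ is
invariant, because $x(ab)=-s(a,b)$ for $a,b\in\m$. Without changing $dx$, we may
redefine $x$ to be zero on the complement given by Proposition \ref{log}. Then $x$
is invariant.

In general, write $\OO$ as the union of its finitely generated Hopf subalgebras
$\OO(\G_i)$. Each $\G_i$ is an extension of a linearly reductive supergroup by a
unipotent one, and it splits as in Lemma \ref{translate}. The invariant solutions
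of $dx=s$ on $\OO(\G_i)$ therefore form a non-empty affine space. It is
finite-dimensional, since two solutions differ by an element of ${\rm Lie}(\G_i)$.
A filtered inverse limit of non-empty finite-dimensional affine spaces is
non-empty. So $s=dx$ with $x\in D_1(\G)^\G$.

Finally $d\pi(x)=\pi(s)=0$. Hence $s=d(x-\pi(x))$, and $x-\pi(x)\in I_1$ by Lemma
\ref{image}.\qed

\noindent\textbf{Proof of Theorem \ref{main}.} We have
$e^{r+dx}=e^r\partial(e^x)$ for $r\in\V(\G)$ and $x\in I_1$. So by Lemma
\ref{additive}, $r\mapsto e^r$ induces a bijection $\V(\G)\to H_+$. For
$r,r'\in\V(\G)$, the bracket $[r,r']\in\mathcal Z$ is symmetric. It therefore lies
in $dI_1$ and is central. Thus
$$e^re^{r'}=e^{r+r'}e^{[r,r']/2},$$
and our bijection is a group isomorphism.

As a $G$-module, $\m/\m^2=T_G\oplus T_U$, where the summands are the cotangent
spaces of $G$ and $U$. A form $r\in\V(\G)$ has components only on
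$T_G\otimes T_U$, $T_U\otimes T_G$ and $T_U\otimes T_U$. Each component is
invariant under the diagonal action of $K$, and $K$ acts trivially on $T_U$. So $r$
is invariant under $K\times K$, that is, it commutes with $D_2(K)$. The product in
Corollary \ref{split} is therefore direct, and the first statement follows from
Lemma \ref{translate}.

Now let $\G$ be algebraic and let $r\in(\wedge^2\LL)^\G$. Its components span a
$\G$-stable ideal $\mathfrak a$, which carries the invariant non-degenerate skew
form $\omega=r^{-1}$. As observed in \cite{Da2} and \cite{EG3}, $\mathfrak a$ is
abelian: the form $\omega([a,b],c)$ is skew in $a,b$ and symmetric in $b,c$, so it
vanishes.

Consequently $\mathfrak a$ kills $\mathfrak a\cap\uu$ and
$\uu/(\mathfrak a\cap\uu)$, and hence all composition factors of the $\G$-module
$\uu$. Since $U$ acts trivially on these factors and $G$ is linearly reductive,
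$\pi(\mathfrak a)$ kills $\uu$. Thus $\mathfrak a\subset\kk\oplus\uu$, which is a
direct sum of $\G$-modules. It follows that
$$\V(\G)\cong(\kk\otimes\uu)^\G\oplus(\wedge^2\uu)^\G.$$
Since $(\kk\otimes\uu)^\G=(\kk\otimes\mathfrak z(\uu))^G$, the proof is complete.
\qed

\section{The reductive factor}\label{reductive}

In this section $G$ is a linearly reductive algebraic supergroup and $K$ is a normal
subgroup. Normal subgroups of $G$ are linearly reductive, because induction from
them is exact. For finite $K=G$, the invariant $\Theta$ below comes from \cite{Da1}
and \cite{GK}, and the groups $G_\beta$ from \cite{EG1} and \cite{Da1}. The map
$\Theta$ was extended to algebraic groups in \cite{EG3}. We need relative versions,
together with an exact criterion for the image of $\Theta$.

Let $\mathcal B(G,K)$ be the set of pairs $(N,b)$, where $N\subset K$ is a
diagonalizable normal subgroup of $G$ and $b$ is a $G$-invariant non-degenerate
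alternating bicharacter of the character group $\widehat N$. We identify $D_n(N)$
with the algebra of functions on $\widehat N^n$. For each pair we fix a bicharacter
$\beta$ of $\widehat N$ with $b=\beta^{-1}\beta_{21}$. It is a twist, in general not
an invariant one.

\begin{lemma}\label{support}
Let $J\in\Zi(G,K)$. Then $J^{-1}J_{21}=b$ for a unique $(N,b)\in\mathcal B(G,K)$,
and this defines a map $\Theta\colon\Hi(G,K)\to\mathcal B(G,K)$. Moreover
$\Theta(J)=(N,b)$ if and only if $J=y\cdot\beta$ for some gauge $y\in D_1(K)$.
\end{lemma}
\pf The element $b=J^{-1}J_{21}$ depends only on the class of $J$. The operators
$b\tau=J^{-1}\tau J$ form a symmetric braiding, so $b$ is a cotriangular structure
on $\OO(K)$. Its radical is a $G$-stable Hopf ideal, which defines a normal
subgroup $N$. The Hopf algebra $\OO(N)$ is non-degenerately paired with a
commutative one, so it is cocommutative. It is also cosemisimple. Hence $N$ is
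diagonalizable, and $b$ is an invariant non-degenerate skew bicharacter of
$\widehat N$.

The map $\chi\mapsto b(\chi,\chi)$ is an element $u\in N$ which is central in $G$.
For a simple $G$-module $X$, taking supertraces gives
$${\rm str}_X(u)={\rm str}_{X\otimes X}(b\tau)={\rm str}_{X\otimes X}(\tau)
={\rm sdim}\,X.$$
Simple objects of a semisimple tensor category have non-zero dimension. So $u=1$
and $b$ is alternating.

By (\ref{commute}), $F=\beta J^{-1}$ is a twist, and $F_{21}=F$. The associated
$\OO(K)$-Galois object is commutative, so it is the algebra of a $K$-torsor. This
torsor is of finite type and therefore has a $\C$-point. Thus $F=\partial x$ for a
gauge $x\in D_1(K)$, and $J=x^{-1}\cdot\beta$. Conversely, if $J=y\cdot\beta$, then
$J^{-1}J_{21}=\Delta(y)b\Delta(y)^{-1}=b$.\qed

Suppose now that $G$ is an ordinary reductive group, possibly disconnected or
finite. We write $g\sim g'$ if all functions in $\OO(G)^K$ agree at $g$ and $g'$.
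This means that the closures of the two $K$-conjugacy classes meet. For finite $K$
it is just $K$-conjugacy.

Fix $(N,b)\in\mathcal B(G,K)$ and put $\chi^g(n)=\chi(gng^{-1})$. Let $G_\beta$ be
the set of products $h=ag\in D_1(G)$, where $g\in G$ and
$a\colon\widehat N\to\C^\times$ satisfies
\begin{equation}\label{Gbeta}
\frac{a(\chi)a(\psi)}{a(\chi\psi)}=\frac{\beta(\chi,\psi)}{\beta(\chi^g,\psi^g)}.
\end{equation}
This condition is equivalent to $\beta\Delta(h)\beta^{-1}=h\otimes h$, so $G_\beta$
is a group. The right-hand side of (\ref{Gbeta}) is a symmetric $2$-cocycle, so a
solution $a$ exists for each $g$. Thus $G_\beta$ is an extension of $G/N$ by $N$.
The centralizer $C_G(N)$ is normal of the same finite index in $G$ and in
$G_\beta$, and $ag$ acts on it as $g$ does. This makes $G_\beta$ a reductive group
with the same dimension and the same number of components as $G$.

By (\ref{Gbeta}), $a$ is multiplicative on the characters fixed by $g$. On these
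characters it is therefore evaluation at some $n\in N$, and we put $h^\flat=ng$.
For $\varphi\in\OO(G)^K$, $y\in D_1(K)$ and $p\in D_1(G)$ we have
\begin{equation}\label{trace}
\langle yp,\varphi\rangle=\langle py,\varphi\rangle,\qquad
\langle h,\varphi\rangle=\varphi(h^\flat).
\end{equation}
The first equality is the invariance of $\varphi$. It shows that
$\langle e_\chi g,\varphi\rangle=\langle e_\chi ge_\chi,\varphi\rangle=0$ when
$\chi^g\ne\chi$, where $e_\chi\in D_1(N)$ is the idempotent of $\chi$. This gives
the second equality. In particular $h^\flat$ is well defined up to $\sim$.

\begin{definition}
An isomorphism of algebraic groups $f\colon G_\beta\to G$ is \textbf{admissible} if
$f(h)\sim h^\flat$ for all $h\in G_\beta$.
\end{definition}

\begin{theorem}\label{triples}
Let $G$ be a reductive algebraic group and let $K$ be a normal subgroup. Then
$\Hi(G,K)$ is in bijection with the set of triples $(N,b,f)$, where
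$(N,b)\in\mathcal B(G,K)$ and $f\colon G_\beta\to G$ is an admissible isomorphism,
taken up to conjugation by $K$. The triple of $y\cdot\beta$ is $(N,b,\Ad(y))$.
\end{theorem}
\pf By Lemma \ref{support} we may fix $(N,b)$ and consider the twists
$J=y\cdot\beta$ with $y\in D_1(K)$. For $h\in G_\beta$, the element
$f(h)=yhy^{-1}$ satisfies
\begin{equation}\label{grouplike}
J\Delta(f(h))J^{-1}=f(h)\otimes f(h).
\end{equation}
If $J$ is invariant, then $f(h)$ is grouplike, so $f$ is an injective morphism
$G_\beta\to G$. Comparing dimensions and numbers of components, we see that it is an
isomorphism. It is admissible by (\ref{trace}).

Conversely, let $f$ be admissible. For $h=ag$ we have $f(h)\in Kg$, because
$\OO(G/K)\subset\OO(G)^K$. The algebra $D_1(K)$ is a product of finite-dimensional
semisimple $G$-stable algebras $D$, one for each $G$-orbit of simple $K$-modules.
On each $D$ we have two rational actions of $G_\beta$,
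$$v\mapsto hvh^{-1}\qquad\mbox{and}\qquad v\mapsto f(h)vh^{-1}.$$
Together with right multiplication, each makes $D$ a module over
$D^{\rm op}\rtimes G_\beta$. Both modules are semisimple, since $D$ is semisimple
and $G_\beta$ is reductive.

We claim that they have the same character. Fix $h=ag$ and $w\in D$, and consider
the linear form
$$p\mapsto{\rm tr}_D(v\mapsto pvwh^{-1}),\qquad p\in D_1(K)g .$$
It is given by a regular function on $Kg$ which is invariant under conjugation by
$K$. Since $K$ is reductive, this function extends to some $\varphi\in\OO(G)^K$. By
(\ref{trace}) and admissibility, it takes the same value at $p=h$ and at $p=f(h)$.
This proves the claim.

An isomorphism between the two modules is left multiplication by a unit $y_D\in D$
with $y_Dh=f(h)y_D$ for all $h$. After rescaling, $y=(y_D)$ is a gauge with
$f=\Ad(y)$. By (\ref{grouplike}), $y\cdot\beta$ commutes with $g\otimes g$ for all
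$g\in G$, so it is invariant.

Finally, let $J=y\cdot\beta$ and $J'=y'\cdot\beta$ be invariant, and put
$x=y'y^{-1}$. Then $J'=(\partial x)J$. The two classes agree if and only if $x=kc$
with $k\in K$ and $c\in D_1(K)^G$. This holds if and only if $f'=\Ad(k)\circ f$ for
some $k\in K$.\qed

Let ${\rm Out}_c(G,K)$ be the group of automorphisms $\phi$ of $G$ with
$\phi(g)\sim g$ for all $g$, modulo conjugation by $K$. By Theorem \ref{triples}, it
acts simply transitively on each non-empty fibre of $\Theta$. The map
$\Ad(y)\mapsto\partial y$ identifies it with the subgroup $\Theta^{-1}(1,1)$. A pair
$(N,b)$ lies in the image of $\Theta$ exactly when an admissible isomorphism exists.

\medskip

For connected groups the answer is simpler, and we can again allow supergroups.

\begin{theorem}\label{connected}
Let $G$ be a linearly reductive algebraic supergroup with $G=G^0Z(G)$. Let $K$ be a
normal subgroup and let $C=K\cap Z(G)$. Then
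$$\Hi(G,K)\cong{\rm Hom}(\wedge^2\widehat C,\C^\times).$$
\end{theorem}
\pf The group $C$ is diagonalizable and all its twists are invariant. We obtain a
morphism from $H^2(\widehat C,\C^\times)\cong{\rm Hom}(\wedge^2\widehat C,\C^\times)$
to $\Hi(G,K)$, and $\Theta$ shows that it is injective.

Let $J=y\cdot\beta$ be as in Lemma \ref{support}. The group $G^0$ acts trivially on
$\widehat N$, so $N\subset C$. Hence $J=(\partial y)\beta$ and $\partial y$ is
invariant. It suffices to show that the automorphism $\Ad(y)$ of $G$ is conjugation
by an element of $K(\C)$.

A connected linearly reductive algebraic supergroup is the product of a reductive
group and connected supergroups $OSp(1|2r)$ (\cite{DH}, \cite{We}, \cite{Sh}). So
$G/Z(G)=\prod S_i$, where each $S_i$ is an adjoint simple group or some
$OSp(1|2r)$. The image of $K$ is the product of some of the $S_i$.

On each $S_i$, the automorphism $\Ad(y)$ is conjugation by the image of $y$ in
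$D_1(S_i)$. It is trivial if $S_i$ is not in the image of $K$. In any case it fixes
the isomorphism classes of simple modules, so it is inner: a non-trivial diagram
automorphism moves some highest weight, and $OSp(1|2r)$ has no outer automorphisms.

Thus for some $k\in K(\C)$, the automorphism $\psi=\Ad(k^{-1}y)$ is trivial on
$G/Z(G)$. It is also trivial on $Z(G)$. So $g\mapsto\psi(g)g^{-1}$ is a morphism
from the perfect group $G/Z(G)$ to $Z(G)$, and $\psi=\id$.\qed

For a connected linear algebraic group, Theorems \ref{main} and \ref{connected}
give back \cite[Theorem 7.8]{EG3}. For an arbitrary linear algebraic group, the
answer is given by Theorems \ref{main} and \ref{triples}.

\section{Finite-dimensional Hopf algebras and examples}\label{examples}

\begin{theorem}\label{finite}
Let $A$ be a finite-dimensional cotriangular Hopf algebra with associated data $G$
and $W$, and let $K$ be the kernel of the action of $G$ on $W$. Then
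$$H^2_L(A)\cong S^2(W)^G\times\Hi(G,K).$$
The second factor is a finite group, whose elements are listed in Theorem
\ref{triples}. Its order is $|{\rm Out}_c(G,K)|$ times the number of pairs in
$\mathcal B(G,K)$ having an admissible isomorphism. If $|K|$ is odd, every pair has
one.
\end{theorem}
\pf By \cite{EG2}, the supergroup of $A$ is $G\ltimes W$, where $W$ is a purely odd
vector supergroup. In particular the coradical is a Hopf subalgebra. We have
$\kk=0$, and the super exterior square of $W$ is its ordinary symmetric square. So
Theorems \ref{main} and \ref{triples} give all the statements but the last. If
$|K|$ is odd, we may choose $\beta=b^{-1/2}$, which is invariant. Then $G_\beta=G$
and the identity is admissible.\qed

The case $K=1$ is \cite[Theorem 8.2]{BC}, and the case
$G=K\times\langle z\rangle$ gives \cite[Theorem 8.5]{BC}.

\begin{example}{\rm
Let $K$ be cyclic. Then $\mathcal B(G,K)$ is a point and
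$\Hi(G,K)\cong{\rm Out}_c(G,K)$. The relevant automorphisms are $g\mapsto c(g)g$,
where $c\colon G\to K$ is a $1$-cocycle with $c(g)\in(1-g)K$ for all $g$. Such a
cocycle factors through the image of $G$ in ${\rm Aut}(K)$.

Suppose that $K=\Z/8$ and that this image is all of $\{\pm1,\pm5\}$. The values
$c(-1)\in2K$ and $c(5)\in4K$ are arbitrary, and four of these eight cocycles are
coboundaries. So $\Hi(G,K)\cong\Z/2$, generated by $c(-1)=0$, $c(5)=4$. On
$\Gamma=K\rtimes{\rm Aut}(K)$ this cocycle gives Wall's class-preserving involution
$\phi$ (see \cite{GK}).

Now take $G=(\Gamma\rtimes\langle\phi\rangle)\times\langle z\rangle$, so that
$G/K\cong(\Z/2)^4$. Let $W$ be the sum of four independent characters of $G/K$
taking the value $-1$ at $z$. Then
$$H^2_L(A)\cong\C^4\times\Z/2 .$$
The automorphism attached to $c$ is inner in $G$. So the element of order $2$
restricts trivially to the coradical of $A$. The group $\Hi(K)$ is trivial too.
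Neither $\Hi(G)$ nor $\Hi(K)$ can therefore replace the relative group.}
\end{example}

\begin{example}{\rm
Let $\G=O(2)\ltimes\mathbb G_a$, with $O(2)$ acting by the determinant. Then
$K=SO(2)$, and $\kk$ and $\uu$ are both the determinant representation. The set
$\mathcal B(G,K)$ is a point. Every automorphism of $O(2)$ which is trivial on $K$
is conjugation by an element of $K$. Hence $H^2_L(\OO(\G))\cong\C$. The centre of
$\G$ has order $2$ and $\wedge^2\uu=0$, so the formula of \cite{EG3} for connected
groups would give the trivial group.}
\end{example}

Theorem \ref{main} says that $H^2_L(A)$ is generated by invariant bivectors and by
twists supported on a linearly reductive normal subgroup. This assertion makes
sense for every cotriangular Hopf algebra, but it fails in that generality.

\begin{proposition}\label{counter}
There is a finitely generated cotriangular Hopf algebra $A$ with $H^2_L(A)\neq1$
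whose supergroup $\G$ has no non-zero even invariant bivector and satisfies
$\Hi(\G,K)=1$ for every linearly reductive normal subgroup $K$.
\end{proposition}
\pf Let $\G$ have even part $T\times\langle z\rangle\times\langle s\rangle$, where
$T=\mathbb G_m$ and $z,s$ have order $2$. Let $h$ be the standard generator of
${\rm Lie}(T)$, and let the odd part have basis $w_1,w_2$ with
$[w_i,w_j]=2\delta_{ij}h$. On the odd part, $T$ acts trivially, $z$ acts as $-1$ and
$s$ acts as ${\rm diag}(-1,1)$. Let $A$ correspond to $(\G,z)$.

An even bivector is a symmetric tensor $r=\sum r_{ij}w_i\otimes w_j$. The component
of $w_i\cdot r$ in $h\otimes\LL$ is $2\sum_jr_{ij}h\otimes w_j$. So $r=0$ if $r$ is
invariant.

Let $K$ be a linearly reductive normal subgroup. Then $K^0$ maps trivially to the
unipotent group $\G^0/T$, so $K$ is purely even. Being normal, it acts trivially on
the odd part, so $K\subset T$. Since $T$ is central and $\widehat K$ is cyclic,
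$\Hi(\G,K)=H^2(\widehat K,\C^\times)=1$.

The algebra $D_1(\G)$ is a product indexed by the weights $n\in\Z$ of $T$. Its
$n$-th factor is generated by $z,s,w_1,w_2$, with $w_i^2=n$ and $w_1w_2=-w_2w_1$.
Define a gauge $y=(y_n)$ by
$$y_n=1\quad(n\mbox{ even}),\qquad y_n=zw_1w_2\quad(n\mbox{ odd}).$$
Then $y$ commutes with $T$, $z$, $w_1$ and $w_2$, while $ysy^{-1}=ts$ with
$t=-1\in T$. So $\Ad(y)$ is an automorphism of $\G$, and $\partial y$ is invariant.

If the class of $\partial y$ were trivial, $y$ would be the product of a central
gauge and an element of the abelian group $\G(\C)$. It would then commute with $s$,
a contradiction.\qed

We do not have a general formula when the coradical is not a Hopf subalgebra. In
particular, we do not know whether the phenomenon of Proposition \ref{counter} can
occur for a connected supergroup.

\end{document}
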